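# The product inequality for principal minors of Wishart matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Genest, Ouimet and Richards on products of powers of disjoint principal minors of a Wishart matrix. The proof covers any number of blocks, all positive real exponents and all admissible degrees of freedom. It works on every irreducible symmetric cone and determines the cases of equality. For nonsingular laws we also prove a stronger inequality, whose analogue for Gaussian vectors is false. The main tool is the operator defining pluriharmonicity in the Ibukiyama–Clerc construction. We use its subsolutions instead of its solutions.

## 1. The problem and the results

Let $W$ be an $r\times r$ real Wishart matrix with $\alpha>r-1$ degrees of freedom, positive definite scale matrix $\Sigma$, and diagonal blocks $W_{11},\dots,W_{kk}$. Genest, Ouimet and Richards [GOR1, GOR2] conjectured that
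$$
\mathbb E\prod_{j=1}^k(\det W_{jj})^{\nu_j}\ \ge\ \prod_{j=1}^k\mathbb E(\det W_{jj})^{\nu_j}\qquad(\nu_j\ge0). \tag{1}
$$
The same statement for $\alpha=1$ and $1\times1$ blocks is the Gaussian product inequality (GPI), formulated for real exponents by Li and Wei (2012).

### Previous results

This account is from memory.

* Inequality (1) is known for two blocks [GOR2]. Its analogue for negative exponents is in [GOR1].
* For $1\times1$ blocks, it is known when all $\nu_j=1$ (Frenkel, 2008 and 2010). There are also results under sign conditions on $\Sigma$ (Genest–Ouimet; Edelmann–Richards–Royen, 2023).
* Lan, Hu and Sun (2020) proved the GPI for three variables with even exponents. Arias-de-Reyna (1998) proved a complex version, and Malicet, Nourdin, Peccati and Poly (2016) proved a version for Hermite polynomials.
* I recall two 2026 preprints that I cannot check. Martínez and Ortega-Moreno solved the real polarization problem using the Euler–Jacobi formula, and Ouimet and Greaves announced a proof of the GPI.

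I therefore **do not claim the scalar GPI as new**. Section 5 includes a proof, so nothing rests on those recollections. I know of no earlier proof of (1) for $k\ge3$. For nonintegral $\alpha$, the matrix $W$ is not a Gaussian Gram matrix, and I know of no reduction to the GPI.

### What is new

Let $J$ be a simple Euclidean Jordan algebra of rank $r\ge2$. Denote its Peirce constant by $d$, its unit by $e$, its cone by $\Omega$ and its quadratic representation by $P$. Put $(x,y)=\operatorname{tr}(xy)$. For $\sigma\in\Omega$ and
$$
\lambda\in\{0,\tfrac d2,\dots,(r-1)\tfrac d2\}\cup\big((r-1)\tfrac d2,\infty\big),
$$
the Wishart law $\mathcal W(\lambda,\sigma)$ on $\overline\Omega$ is defined by
$$
\mathbb E\,e^{-(W,z)}=\det\big(e+P(\sigma^{1/2})z\big)^{-\lambda}.
$$
By Gindikin's theorem these are all the possible shapes $\lambda$. The law is called *standard* if $\sigma=e$.

For a nonzero idempotent $c$, put $J_c=J(c,1)$ and $D_c(x)=\det_{J_c}(P(c)x)$. Given idempotents $c_j$ and $W\sim\mathcal W(\lambda,\sigma)$, write $r_j=\operatorname{rank}c_j$ and $D_j=D_{c_j}(W)$.

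For real symmetric matrices, $d=1$, $P(z)x=zxz$, $\lambda=\alpha/2$ and $\sigma=2\Sigma$. Coordinate projections $c_j$ give principal minors $D_j$.

**Theorem A.** *Let $c_1,\dots,c_k$ be nonzero orthogonal idempotents with sum $e$. Suppose $\nu_j>0$ and $\lambda>\frac d2(r_j-1)$ for all $j$. Then*
$$
\mathbb E\prod_{j=1}^kD_j^{\nu_j}\ \ge\ \prod_{j=1}^k\mathbb E D_j^{\nu_j},
$$
*with equality if and only if $\sigma\in J_{c_1}\oplus\dots\oplus J_{c_k}$.*

If the condition on $\lambda$ fails, some $D_j$ vanishes almost surely and both sides are zero. Zero exponents in (1) follow by a limit. Thus Theorem A proves the conjecture.

**Theorem B.** *Let $c_1,\dots,c_k$ be any nonzero idempotents, not necessarily orthogonal, with $k\ge2$. Let $\nu_j>0$. If*
$$
\lambda\ge1+\tfrac d2(r_1+r_j-2)\qquad(2\le j\le k), \tag{2}
$$
*then*
$$
\mathbb E\prod_{j=1}^kD_j^{\nu_j}\ \ge\ \mathbb E D_1^{\nu_1}\cdot\mathbb E\prod_{j=2}^kD_j^{\nu_j}.
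$$

For real matrices, (2) reads $\alpha\ge r_1+r_j$, and the minors may overlap. Section 7 shows that this threshold is optimal for real idempotents of rank one.

**Corollary C.** *In Theorem A, suppose $\lambda>(r-1)d/2$. Then*
$$
\mathbb E\prod_{j\in I}D_j^{\nu_j}\Big/\prod_{j\in I}\mathbb ED_j^{\nu_j}
$$
*is nondecreasing in the set $I\subset\{1,\dots,k\}$ under inclusion.*

### The idea taken from the source

Following Ibukiyama, Clerc [C] pulls a function on $J$ back through the quadratic map $Q$ of a representation $(E,\Phi)$. He requires the Laplacians of the blocks $\Phi(c_j)E$ to annihilate the pullback. By testing on exponentials, he then proves an intertwining identity for restriction to the diagonal blocks.

These Laplacians descend to operators on $J$ that make sense for every real $\lambda$, even when $J$ has no representation. Under the Laplace transform, restriction becomes passage to a marginal law, and intertwining yields a covariance formula (Lemmas 1 and 2). Products of powers of minors are subsolutions (Lemma 3), which gives the covariance a sign.

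Barthe and Cordero-Erausquin (2022) found a related link between ordinary plurisubharmonicity and positive correlation, for complex Gaussian measures.

## 2. Standard facts

The following facts are from [FK, Chapters II–IV, VI, VII]. Let $G$ be the identity component of the linear automorphism group of $\Omega$.

**(J1)** The cone $\overline\Omega$ is self-dual. Every $P(z)$ is self-adjoint and preserves $\overline\Omega$. For $g\in G$,
$$
P(P(x)z)=P(x)P(z)P(x),\qquad P(g^*z)=g^*P(z)g,\qquad \det(gx)=\det(ge)\det x.
$$
If $x\in\overline\Omega$ and $(x,c)=0$ for an idempotent $c$, then $x\in J(c,0)$. The function $\log\det$ has gradient $x^{-1}$, and its Hessian at $e$ is $-\mathrm{Id}$.

**(J2)** The algebra $J_c$ is simple. The map $P(c)$ is the orthogonal projection onto it, and sends $\Omega$ into its open cone. If $c$ has rank $\rho$ and $(b_a)$ is an orthonormal basis of $J_c$, then
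$$
\sum_a b_a^2=\kappa c,\qquad \kappa=1+\tfrac d2(\rho-1).
$$
This restates the formula $\operatorname{Tr}L(h)=\kappa\operatorname{tr}h$ for the multiplication operator in $J_c$. We write $\kappa_j=1+\frac d2(r_j-1)$.

**(J3)** Fix a Jordan frame $e_1,\dots,e_r$ and let $c=e_1+\dots+e_\rho$. The triangular subgroup of $G$ is transitive on $\Omega$. Its elements $\tau$ preserve $J(c,0)$ and satisfy $D_c(\tau x)=D_c(\tau e)D_c(x)$. If $X$ is standard of shape $\lambda$, then $\tau X\sim\mathcal W(\lambda,\tau e)$.

**(J4) Bartlett decomposition.** Suppose $\lambda>\frac d2(\rho-1)$. Put
$$
V_i=J_{e_i+\dots+e_r},\qquad \mu_i=\lambda-\tfrac d2(i-1).
$$
A standard $X$ of shape $\lambda$ can be realized as
$$
X=Y_1+\dots+Y_\rho+S_{\rho+1},\qquad Y_i=P(\sqrt{t_i}\,e_i+z_i)e_i\in\overline\Omega,
$$
with the following variables all independent:

* $t_i$, of law $\mathrm{Gamma}(\mu_i,1)$;
* $z_i$, standard Gaussian in $V_i(e_i,\frac12)$;
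* $S_{\rho+1}$, standard Wishart of shape $\mu_{\rho+1}$ on $V_{\rho+1}$ (zero if $\rho=r$).

The variable $S_i=Y_i+\dots+Y_\rho+S_{\rho+1}$ is standard of shape $\mu_i$ on $V_i$, and
$$
t_i=(Y_i,e_i)=(S_i,e_i),\qquad D_c(X)=t_1\cdots t_\rho .
$$

For large $\lambda$, one step of (J4) is the substitution $x=P(\sqrt t\,e_1+z)e_1+s$ in the Wishart density. That step extends to every admissible $\lambda>0$, because the resulting identity of Laplace transforms is analytic in $\lambda$. Iteration gives the statement.

## 3. The pluriharmonicity operator

In this section $V$ is a simple Euclidean Jordan algebra, possibly of rank one, with unit $e$. Fix a primitive idempotent $c$ and an admissible shape $\mu>0$. Let $S$ be standard Wishart of shape $\mu$ on $V$. Then $t=(S,c)$ has law $\mathrm{Gamma}(\mu,1)$.

For $s,h\in V$, let $H_{s,h}$ be the constant-coefficient second-order operator defined by
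$$
H_{s,h}\,e^{(z,\cdot)}=(P(z)s,h)\,e^{(z,\cdot)}.
$$
Define
$$
\delta u(s)=(H_{s,c}u)(s)+\mu\,\partial_cu(s).
$$

For a representation of dimension $2\mu\operatorname{rank}V$, testing on exponentials gives
$$
\Delta_{\Phi(c)E}(u\circ Q)=4(\delta u)\circ Q .
$$
So $4\delta$ is the operator $\delta_1$ computed in rank two in [C, §6]. The operator $\delta$ is also a component of the Bessel operator of Dib and Faraut–Korányi. Lemma 1 is a form of that operator's known symmetry ([FK, Chapter XV]; Hilgert–Kobayashi–Möllers, 2014).

Call a function *tame* if it is smooth near the closed cone and its derivatives of order at most two grow at most polynomially on that cone. For functions of one variable, the cone is $[0,\infty)$.

**Lemma 1.** *For tame functions $u$ on $V$ and $K$ on $\mathbb R$,*
$$
\mathbb E[K(t)\,\delta u(S)]=\mathbb E[(\mathcal LK)(t)\,u(S)],\qquad 
\mathcal LK=e^t(t\partial_t^2+\mu\partial_t)(e^{-t}K).
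$$

*Proof.* First take $u(s)=e^{-(s,z)}$ and $K(t)=e^{-at}$, with $z\in iV$ and $a\in i\mathbb R$. Extend the inner product bilinearly. Put $w=e+ac$ and $y=z+w$. Since $P(w)c=(1+a)^2c$ and $(w,c)=1+a$,
$$
\delta u(S)=(P(z)S-\mu z,c)\,u(S),\qquad (\mathcal LK)(t)=(P(w)S-\mu w,c)\,K(t).
$$
The Laplace transform and its derivative give
$$
\mathbb E[K(t)u(S)]=(\det y)^{-\mu},\qquad \mathbb E[S\,K(t)u(S)]=\mu y^{-1}(\det y)^{-\mu}.
$$
It therefore suffices to show that $P(z)y^{-1}-z=P(w)y^{-1}-w$. This follows from
$$
P(y-z)y^{-1}=y-2z+P(z)y^{-1},
$$
which holds because multiplication by $y$ commutes with multiplication by $y^{-1}$.

Fourier inversion now gives the identity for smooth compactly supported $u$ and $K$. Since $S$ has all moments, cutoffs and dominated convergence give it for tame functions. ∎

**Lemma 2.** *Let $\nu>0$. There are functions $K_\varepsilon>0$ on $(0,\infty)$, for $\varepsilon\ge0$, such that $K_\varepsilon\to K_0$ pointwise as $\varepsilon\to0$, and*
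$$
\operatorname{Cov}\big((t+\varepsilon)^\nu,u(S)\big)=\mathbb E[K_\varepsilon(t)\,\delta u(S)]
$$
*for every $\varepsilon>0$ and every tame $u$.*

*Proof.* Put $\psi(b)=(b+\varepsilon)^\nu-\mathbb E(t+\varepsilon)^\nu$, and define
$$
I(a)=\int_a^\infty b^{\mu-1}e^{-b}\psi(b)\,db,\qquad 
K_\varepsilon(x)=e^x\int_x^\infty a^{-\mu}I(a)\,da .
$$
Since $\psi$ is strictly increasing and $I(0)=0$, we have $I(a)>0$ for $a>0$. Hence $K_\varepsilon>0$. Dominated convergence gives $K_\varepsilon\to K_0$.

Let $\varepsilon>0$. The formula
$$
a^{-\mu}I(a)=-\int_0^1v^{\mu-1}e^{-av}\psi(av)\,dv
$$
shows that $K_\varepsilon$ extends smoothly across $0$. At infinity, $I(a)=O(a^{\mu+\nu-1}e^{-a})$, and it follows that $K_\varepsilon$ is tame. Finally, $x\partial^2+\mu\partial=x^{1-\mu}\partial\,x^\mu\partial$, so $\mathcal LK_\varepsilon=\psi$. Apply Lemma 1. ∎

Call a linear map $A:V\to V'$ between Euclidean Jordan algebras *structural* if it maps the closed cone into the closed cone and satisfies $P(A^*z)=A^*P(z)A$ for $z\in V'$. By (J1) and (J2), the following are structural: elements of $G$, projections $P(c'):J\to J_{c'}$, inclusions $J_{c'}\to J$, and their compositions. For structural $A$, comparing symbols gives
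$$
H_{s,h}(f\circ A)=(H_{As,Ah}f)\circ A. \tag{3}
$$

**Lemma 3.** *Let $A_j:V\to J_{c_j}$ be structural, let $y_j$ lie in the open cone of $J_{c_j}$, and let $\nu_j>0$. Put*
$$
x_j=y_j+A_js,\qquad u(s)=\prod_j(\det x_j)^{\nu_j},
$$
*with determinants and inverses taken in $J_{c_j}$. Then $u$ is tame, and on the closed cone of $V$,*
$$
\delta u\ \ge\ u\sum_j\nu_j(\mu-\kappa_j)\,(x_j^{-1},A_jc).
$$

*Proof.* On the closed cone, $\det x_j\ge\det y_j>0$, so $u$ is tame. By (J1),
$$
\frac{\delta u}{u}=\delta\log u+\big(P(\nabla\log u)s,c\big)\ge\delta\log u .
$$
So it suffices to estimate $\delta$ on each term $\log\det x_j$.

Fix $s$ and $j$, and work in $J_{c_j}$. Put $f=\log\det$, $g=P(x_j^{-1/2})$, $s'=gA_js$ and $h=gA_jc$. Then $gx_j=c_j$, and $f\circ g-f$ is constant. Both $h$ and $c_j-s'=gy_j$ lie in the closed cone. By (3), (J1) and (J2),
$$
\begin{aligned}
(H_{A_js,A_jc}f)(x_j)&=(H_{s',h}f)(c_j)=-\sum_a(P(b_a)s',h)\\
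&\ge-\sum_a(P(b_a)c_j,h)=-\kappa_j(c_j,h)=-\kappa_j(x_j^{-1},A_jc).
\end{aligned}
$$
The first-order part of $\delta$ contributes $\mu(x_j^{-1},A_jc)$. ∎

## 4. Proof of Theorem B

In this section we assume only that $\lambda>\frac d2(r_j-1)$ for all $j$, which (2) implies. By (J3) and (J4), every $D_j$ is then positive almost surely.

Choose a frame with $c_1=e_1+\dots+e_{r_1}$. Write $W=\tau X$, where $\tau$ is triangular and $X$ is standard. Use (J4) with $\rho=r_1$, and set
$$
A_j=P(c_j)\tau,\qquad F(x)=\prod_{j\ge2}(\det A_jx)^{\nu_j},
$$
$$
N_i=\prod_{l\le i}\frac{t_l^{\nu_1}}{\mathbb E t_l^{\nu_1}},\qquad M_i=\mathbb E[N_iF(X)].
$$
Since $D_1$ is a constant multiple of $t_1\cdots t_{r_1}$,
$$
M_0=\mathbb E\prod_{j\ge2}D_j^{\nu_j},\qquad 
M_{r_1}=\frac{\mathbb E\prod_{j\ge1}D_j^{\nu_j}}{\mathbb ED_1^{\nu_1}}. \tag{4}
$$

**Lemma 4.** *Let $1\le i\le r_1$, and suppose $\mu_i\ge\kappa_j$ for all $j\ge2$. Then $M_i\ge M_{i-1}$. The inequality is strict if some $j\ge2$ satisfies both $\mu_i>\kappa_j$ and $A_je_i\ne0$.*

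*Proof.* Condition on $Y_1,\dots,Y_{i-1}$. This fixes $N_{i-1}$ and leaves $S_i$ standard of shape $\mu_i$ on $V_i$. Apply Lemmas 2 and 3 on $V_i$, with $c=e_i$, to
$$
u(s)=F(\varepsilon e+Y_1+\dots+Y_{i-1}+s).
$$
Multiply by $N_{i-1}$ and take expectations. Writing $X_\varepsilon=X+\varepsilon e$, we obtain
$$
\begin{aligned}
&\mathbb E\Big[N_{i-1}\big((t_i+\varepsilon)^{\nu_1}-\mathbb E(t_i+\varepsilon)^{\nu_1}\big)F(X_\varepsilon)\Big]\\
&\qquad\ge\mathbb E\Big[N_{i-1}K_\varepsilon(t_i)F(X_\varepsilon)\sum_{j\ge2}\nu_j(\mu_i-\kappa_j)\big((A_jX_\varepsilon)^{-1},A_je_i\big)\Big].
\end{aligned}
$$
Let $\varepsilon\to0$. By dominated convergence, the left side tends to $(M_i-M_{i-1})\,\mathbb Et_i^{\nu_1}$. The integrand on the right is nonnegative, which proves the first claim.

Each $A_jX$ lies almost surely in the open cone of $J_{c_j}$. Under the extra hypothesis, the integrand therefore has an almost surely positive limit. Fatou's lemma gives strictness. ∎

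Condition (2) says exactly that $\mu_{r_1}\ge\kappa_j$ for all $j\ge2$. Since $\mu_i$ decreases in $i$, we get $M_0\le\dots\le M_{r_1}$. By (4), **Theorem B follows.** ∎

The equality case of Theorem A needs one more observation.

**Lemma 5.** *Suppose the $c_j$ are orthogonal with sum $e$, and $\sigma$ has a nonzero component in $J(c_1,\frac12)$. Then $A_je_i\neq0$ for some $i\le r_1$ and $j\ge2$.*

*Proof.* Otherwise $(\tau c_1,e-c_1)=0$, so $\tau c_1\in J(c_1,1)$ by (J1). Also $\tau(e-c_1)\in J(c_1,0)$ by (J3). Then $\sigma=\tau e$ has no component in $J(c_1,\frac12)$, a contradiction. ∎

## 5. Gaussian Gram matrices

This section handles singular laws, for which (2) can fail. It is not needed for the original conjecture (1).

The identity $\mathbb Ew=1$ below is equivalent to a theorem of Pillai and Meng [PM]. I owe the idea of applying Euler–Jacobi to these critical points to Martínez and Ortega-Moreno. The scalar argument may overlap with the announced proof of the GPI.

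We use the classical **Euler–Jacobi formula** [GH, Chapter 5]. Suppose $n$ quadratic polynomials $f_i$ on $\mathbb C^n$ have no common zero at infinity and have $2^n$ simple common zeros. Then $\sum_{f(x)=0}q(x)/\det Df(x)=0$ for every polynomial $q$ of degree less than $n$.

**Lemma 6.** *Let $(Z_1,\dots,Z_n)$ be a nondegenerate centered Gaussian vector in a product of nonzero Euclidean spaces, and let $p_i>0$. Then*
$$
\mathbb E\prod_i|Z_i|^{p_i}\ge\prod_i\mathbb E|Z_i|^{p_i}.
$$
*The inequality is strict unless the $Z_i$ are independent.*

*Proof.* First let the $Z_i$ be scalar with variance one. Let $R$ be their covariance matrix and $\varphi$ their joint density. For $a\in(0,\infty)^n$, put
$$
b(x)=(a_i/x_i)_i,\qquad T(x)=x-Rb(x),\qquad w(x)=\exp\Big(\sum_i a_i-\tfrac12b^{\mathsf T}Rb\Big).
$$
Expanding the square gives $w\varphi=\varphi\circ T$.

Fix $y\in\mathbb R^n$. On each open orthant, the function
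$$
\tfrac12(x-y)^{\mathsf T}R^{-1}(x-y)-\sum_i a_i\log|x_i|
$$
is strictly convex and tends to $+\infty$ at the boundary and at infinity. Its critical point equation is $T(x)=y$. Also $DT=I+R\operatorname{diag}(a_i/x_i^2)$ has positive determinant. Hence $T$ maps each orthant diffeomorphically onto $\mathbb R^n$. Whenever $wh$ is bounded, it follows that
$$
\mathbb E[w(Z)h(Z)]=\int\varphi(y)\sum_{T(x)=y}\frac{h(x)}{\det DT(x)}\,dy. \tag{5}
$$

The $2^n$ preimages of $y$ are zeros of the quadratics
$$
f_i(x)=x_i\big(R^{-1}(x-y)\big)_i-a_i.
$$
At these points,
$$
\det Df=x_1\cdots x_n\,\frac{\det DT}{\det R}\ne0.
$$
The leading forms $x_i(R^{-1}x)_i$ have no common zero in $\mathbb C^n\setminus\{0\}$, because every principal submatrix of $R^{-1}$ is invertible. By Bézout's theorem, we have found all the zeros of $f$.

Apply Euler–Jacobi with $q=\prod_{l\ne i}x_l$, and with $q=\prod_{l\ne i,j}x_l$ for $i\neq j$. Since $T_i$ is constant on each fibre, (5) gives
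$$
\mathbb E\Big[w(Z)\frac{T_i(Z)}{Z_i}\Big]=0,\qquad 
\mathbb E\Big[\frac{w(Z)}{Z_iZ_j}\Big]=0\quad(i\ne j). \tag{6}
$$
Both integrands are polynomials in $b$ multiplied by $e^{-b^{\mathsf T}Rb/2}$. They are therefore bounded, locally uniformly in $a$.

Now $\partial_{a_i}w=wT_i/x_i$, so $\mathbb Ew(Z)$ does not depend on $a$. Letting $a\to0$ gives $\mathbb Ew(Z)=1$. Jensen's inequality for the probability density $w\varphi$, together with (6), gives
$$
\mathbb E\prod_i e^{-a_i^2/(2Z_i^2)}
=e^{-\sum a_i}\,\mathbb E\Big[w(Z)\exp\sum_{i<j}\frac{R_{ij}a_ia_j}{Z_iZ_j}\Big]\ \ge\ e^{-\sum a_i}. \tag{7}
$$
Equality holds exactly when the inner sum is almost surely constant, that is, when $R=I$. In particular, the right side of (7) is the value of the left side for independent variables.

Multiply (7) by $\prod_i a_i^{p_i-1}$ and integrate over $a$. Since
$$
\int_0^\infty a^{p-1}e^{-a^2/(2x^2)}\,da=2^{p/2-1}\Gamma(p/2)\,|x|^p,
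$$
the scalar assertion follows, including strictness.

For vectors, $|x|^p$ is a constant multiple of the average of $|\langle\theta,x\rangle|^p$ over unit vectors $\theta$. Apply the scalar result to $(\langle\theta_i,Z_i\rangle)_i$ and average. A nonzero cross-covariance gives strict inequality on a nonempty open set of $(\theta_i)$. ∎

**Proposition 7.** *Let $J=\operatorname{Herm}_r(\mathbb K)$ with $\mathbb K=\mathbb R,\mathbb C$ or $\mathbb H$. Let $\lambda=md/2$ for an integer $m\ge\max_j r_j$. Then the inequality of Theorem A holds, and it is strict unless $\sigma$ is block diagonal.*

*Proof.* Take the $c_j$ to be coordinate projections. A block diagonal change of variables multiplies each $D_j$ by a constant, so we may assume $\sigma_{jj}=I$.

Write $W=\Xi\Xi^*$, where $\Xi$ has $m$ independent Gaussian columns. Each row block $\Xi_j$ has independent $N(0,\frac12)$ real coordinates. Complete $\Xi_j$ to an $m\times m$ matrix $B_j$ by adding rows of the same kind, independent of everything else.

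Gram–Schmidt on the rows gives $\det(B_jB_j^*)=D_jU_j$. Here $U_j$ is the product of the squared distances of the added rows from the spans of their predecessors. By rotation invariance, $U_1,\dots,U_k,\Xi$ are independent, and $0<\mathbb EU_j^{\nu_j}<\infty$. So it suffices to prove the assertion with $\det(B_jB_j^*)$ in place of $D_j$.

Gram–Schmidt on the columns gives
$$
\det(B_jB_j^*)=\det(B_j^*B_j)=\prod_{l=1}^m|Z_{jl}|^2,
$$
where $Z_{jl}$ is the component of column $l$ of $B_j$ orthogonal to the $\mathbb K$-span of its earlier columns.

Condition on the first $l-1$ columns of all the $B_j$. Then $(Z_{jl})_j$ is a nondegenerate centered Gaussian vector in a product of spaces of real dimension $d(m-l+1)$. The conditional law of each $|Z_{jl}|$ does not depend on the conditioning. By Lemma 6,
$$
\mathbb E\Big[\prod_j|Z_{jl}|^{2\nu_j}\ \Big|\ \text{earlier columns}\Big]\ge\prod_j\mathbb E|Z_{jl}|^{2\nu_j}.
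$$
Apply this for $l=m,m-1,\dots,1$. For fixed $j$ the variables $|Z_{jl}|$ are independent, so the resulting lower bound is $\prod_j\mathbb E\det(B_jB_j^*)^{\nu_j}$. The step $l=1$ is strict unless $\sigma$ is block diagonal. ∎

## 6. Proofs of Theorem A and Corollary C

If $\sigma\in\bigoplus_j J_{c_j}$, the Laplace transform factorizes on this subalgebra. The diagonal blocks are then independent, and equality holds.

Otherwise $k\ge2$, and after relabelling, $\sigma$ has a nonzero component in $J(c_1,\frac12)$. We prove strict inequality in three cases.

**Case 1: $\lambda>1+\frac d2(r_i+r_j-2)$ for all $i\neq j$.**

Apply Theorem B repeatedly, removing one factor at a time. The first application is strict by Lemmas 4 and 5.

This case includes the following situations.

* The shape satisfies $\lambda>\frac d2(r-1)$, and $d(k-1)\ge2$. Indeed, $r\ge r_i+r_j+k-2$, so
$$
\tfrac d2(r-1)\ge\tfrac d2(r_i+r_j-2)+\tfrac d2(k-1). \tag{8}
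$$
* The rank is two, $d\ge3$ and $\lambda=d/2$. Here the threshold is $1$.
* $J$ is the exceptional algebra, with $r=3$ and $d=8$, and $\lambda\in\{4,8\}$. For block ranks $(1,1,1)$ the threshold is $1$. For block ranks $1$ and $2$ it is $5$, and the hypothesis of Theorem A forces $\lambda=8$.

**Case 2: $d=1$, $k=2$ and $\lambda>(r-1)/2$.**

The inequality in this case is due to [GOR2]. Here is a proof that includes strictness.

Use the notation of Section 4. For $i<r_1$ we have $\mu_i>(r_2+1)/2=\kappa_2$, so Lemma 4 applies. By Lemma 5, it remains to show for $i=r_1$ that $M_i\ge M_{i-1}$, strictly if $A_2e_i\ne0$.

Write $\tau x=BxB^{\mathsf T}$ with $B$ lower triangular. Let $v$ consist of the last $r_2$ entries of column $i$ of $B$, so that $A_2e_i=vv^{\mathsf T}$. By (J4),
$$
A_2X=C+\eta\eta^{\mathsf T},\qquad \eta=\sqrt{t_i}\,v+B_{22}\zeta,\qquad \zeta\sim N(0,\tfrac12I),
$$
where $C=A_2(Y_1+\dots+Y_{i-1}+S_{i+1})$. The matrix $C$ is almost surely positive definite, because $\mu_{i+1}>(r_2-1)/2$.

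Condition on $Y_1,\dots,Y_{i-1},S_{i+1}$, and diagonalize $B_{22}^{\mathsf T}C^{-1}B_{22}$ orthogonally. Then
$$
\det A_2X=\det C\,\Big(1+\sum_l\theta_l\big(\sqrt{t_i}\,\beta_l+\zeta_l'\big)^2\Big).
$$
Here $\theta_l>0$, the $\zeta'_l$ are independent $N(0,\frac12)$ variables independent of $t_i$, and $\beta\ne0$ exactly when $v\neq0$.

Each $|\sqrt t\,\beta_l+\zeta_l'|$ is stochastically nondecreasing in $t$, strictly so if $\beta_l\ne0$. Hence the conditional mean of $F(X)$ given $t_i$ is nondecreasing in $t_i$, and strictly increasing if $v\ne0$. By Chebyshev's inequality for monotone functions, its covariance with $t_i^{\nu_1}$ is nonnegative, and positive if $v\neq0$. Multiplying by $N_{i-1}$ and averaging proves the claim.

**Case 3: $J=\operatorname{Herm}_r(\mathbb K)$ with $\mathbb K=\mathbb R,\mathbb C,\mathbb H$, and $\lambda\le(r-1)d/2$.**

This is covered by Proposition 7.

By the classification of simple Euclidean Jordan algebras, these cases are exhaustive. **Theorem A is proved.** ∎

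For $k\le2$, Corollary C is Theorem A. For $k\ge3$, inequality (8) shows that (2) holds for every pair of blocks. Theorem B then applies whenever one index is added to $I$. ∎

## 7. Sharpness of Theorem B

Let $W$ be a $2\times2$ real Wishart matrix with $\alpha\ge1$ degrees of freedom and $\Sigma=I$. For unit vectors $v_j$, put $c_j=v_jv_j^{\mathsf T}$ and $\rho_{ij}=\langle v_i,v_j\rangle$.

The variables $D_j=v_j^{\mathsf T}Wv_j$ have mean $\alpha$, covariances $2\alpha\rho_{ij}^2$, and third joint cumulant $8\alpha\rho_{12}\rho_{13}\rho_{23}$. Therefore
$$
\operatorname{Cov}(D_1,D_2D_3)=2\alpha^2(\rho_{12}^2+\rho_{13}^2)+8\alpha\rho_{12}\rho_{13}\rho_{23}.
$$
For $v_1=(1,0)$ and $v_{2,3}=(\pm\varepsilon,\sqrt{1-\varepsilon^2})$, this equals
$$
4\alpha\varepsilon^2(\alpha-2+4\varepsilon^2).
$$
It is negative whenever $1\le\alpha<2$ and $\varepsilon$ is small. So the condition $\alpha\ge2$ in Theorem B is optimal for real idempotents of rank one. The failure at $\alpha=1$, the Gaussian case, was already known; I recall it from work of Russell and Sun. I do not claim that (2) is optimal for larger ranks.
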